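\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title[Uniqueness and nonuniqueness for a Monge-Amp\`ere system]{Uniqueness and nonuniqueness for a system of Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

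\begin{abstract}
We study nontrivial convex solutions of
\[
\det D^2u=\gamma|v|^p,\quad \det D^2v=\mu|u|^q\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\p\Omega .
\]
When $pq=n^2$, we prove uniqueness up to scaling for every $p>0$ and every bounded convex domain $\Omega\subset\R^n$, which answers a question of N. Q. Le. More generally, uniqueness holds whenever $pq<n^2+\e(n)$. Unlike the case of a single equation, it does not hold for all exponents: in every sufficiently large dimension we construct a smooth and uniformly convex domain on which the system has two solutions.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$ $(n\ge2)$ be a bounded open convex set and let $p,q,\gamma,\mu$ be positive constants. This paper concerns the uniqueness of nontrivial solutions to
\begin{equation}\label{sys}
\left\{\begin{alignedat}{2}
\det D^2u&=\gamma|v|^p\quad&&\text{in }\Omega,\\
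\det D^2v&=\mu|u|^q&&\text{in }\Omega,\\
u=v&=0&&\text{on }\p\Omega.
\end{alignedat}\right.
\end{equation}
Solutions are convex, continuous on $\overline\Omega$, and understood in the sense of Aleksandrov.

If $pq=n^2$, then \eqref{sys} is an eigenvalue problem, invariant under $(u,v)\mapsto(\tau^{p/n}u,\tau v)$ for $\tau>0$. On smooth and uniformly convex domains, Zhang and Qi \cite{ZQ} showed that it has a nontrivial solution for exactly one value of $\gamma\mu^{p/n}$. Le \cite{L2} proved uniqueness up to this scaling in two situations: for $p=n$ on any bounded convex domain, and for $p$ close to $n$ on a smooth and uniformly convex domain. He asked about nonsmooth domains when $p\ne n$. For $pq<n^2$, uniqueness on a ball is known; see \cite{ZQ,ZZ}. Related results for uniformly elliptic Lane-Emden systems are in \cite{MNST}.

For the single equation $\det D^2u=\lambda|u|^p$ the picture is now complete.
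\begin{enumerate}
\item For $p=n$, the eigenvalue is unique and the eigenfunction is unique up to a factor. For $p<n$ the nontrivial solution is unique. These results are due to Lions \cite{Ls} and Tso \cite{Tso} on smooth and uniformly convex domains, and to Le \cite{L1} in general.
\item After the work of Huang \cite{H} for $p$ slightly larger than $n$, Zhou \cite{Zh} proved uniqueness for all $p>n$ on all bounded convex domains. Gu \cite{Gu} showed that this can fail if Lebesgue measure is replaced by a singular measure.
\end{enumerate}

Our first result covers the whole curve $pq=n^2$, the region below it, and a region above it that does not depend on the domain.

\begin{thm}\label{uniq}
For each $n\ge2$ there is $\e(n)>0$ with the following property. Let $\Omega\subset\R^n$ be a bounded open convex set, and let $p,q>0$ satisfy $pq<n^2+\e(n)$.
\begin{itemize}
\item[(i)] If $pq=n^2$, there is $C(n,p,\Omega)>0$ such that \eqref{sys} has a nontrivial solution if and only if $\gamma\mu^{p/n}=C(n,p,\Omega)$. Any two nontrivial solutions $(u,v)$ and $(\hat u,\hat v)$ satisfy $\hat u=\tau^{p/n}u$ and $\hat v=\tau v$ for some $\tau>0$.
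\item[(ii)] If $pq\neq n^2$, then \eqref{sys} has exactly one nontrivial solution.
\end{itemize}
\end{thm}

In view of Zhou's theorem, one might expect that no restriction on $pq$ is needed. Our second result shows that this is false.

\begin{thm}\label{nonuniq}
For every sufficiently large $n$, there are a bounded, smooth and uniformly convex domain $\Omega\subset\R^n$ and an exponent $q\in(0,n)$ such that, for all sufficiently large $p$ and all $\gamma,\mu>0$, the system \eqref{sys} has at least two nontrivial solutions.
\end{thm}

\begin{rem}
If $p=q\ne n$, we can scale to $\gamma=\mu$. The comparison principle on $\{u<v\}$ and on $\{v<u\}$ then gives $u=v$, so uniqueness follows from the results quoted above. Thus Theorem \ref{nonuniq} requires unequal exponents. We do not determine the best value of $\e(n)$, nor whether nonuniqueness occurs in low dimensions.
\end{rem}

The proof of Theorem \ref{uniq} is a contraction argument in Hilbert's projective metric, in the spirit of Birkhoff \cite{Bi}. In place of the Hopf lemma, we show that a thin boundary layer produces at most half of one component of the solution, uniformly in the exponents and the domain.

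For Theorem \ref{nonuniq}, we use that $u$ approaches a cone as $p\to\infty$, with vertex at the minimum point of $v$. We build a domain in which the resulting map from vertices to minimum points pushes two vertices away from each other. A large number of radial variables serves as a time variable, as in Perelman \cite[\S6]{Pe}. We estimate $v$ from below by a subsolution containing a corrector (compare \cite{Ev}), and from above by the stochastic control method for the Monge-Amp\`ere equation, which goes back to Gaveau \cite{Ga}.

Section \ref{est} contains uniform estimates, and Theorem \ref{uniq} is proved in Section \ref{pf1}. In Section \ref{pf2} we deduce Theorem \ref{nonuniq} from a statement about cones, Proposition \ref{key}. The domains are constructed in Section \ref{constr}, and the proposition is proved in Section \ref{pfkey}.

\section{Uniform estimates}\label{est}

We write $d=\dist(\cdot,\p\Omega)$, $\|\cdot\|=\|\cdot\|_{L^\infty(\Omega)}$, $a=p/n$ and $b=q/n$. For a bounded Borel function $f\ge0$, let $S(f)$ be the concave function such that
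\[
\det D^2(-S(f))=f^n\ \text{ in }\Omega,\qquad S(f)=0\ \text{ on }\p\Omega .
\]
We use the following standard facts; see \cite{Fi}.
\begin{itemize}
\item The comparison principle holds on open subsets of $\Omega$. Together with Minkowski's determinant inequality, it shows that $S$ is monotone, homogeneous of degree one, and subadditive.
\item Aleksandrov's estimate gives $S(f)\le C(n,\diam\Omega)\|f\|d^{1/n}$. Solutions with zero boundary values converge uniformly if their Monge-Amp\`ere measures converge weakly and have bounded mass.
\item If $f$ is positive and locally Lipschitz, then $S(f)$ is strictly concave and locally $C^{2,\alpha}$, with estimates inside each set $\{S(f)>s\}$, $s>0$ \cite{C1,C2}.
\item A concave function $w\ge0$ satisfies $w\ge\|w\|d/\diam\Omega$.
\end{itemize}

We call a pair $(w,z)$ a \emph{normalized solution} if
\[
w=S(z^a)/\|S(z^a)\|,\qquad z=S(w^b)/\|S(w^b)\|.
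\]
The nontrivial solutions of \eqref{sys} are exactly the pairs $(-sw,-tz)$, where $(w,z)$ is a normalized solution and $s,t>0$ satisfy
\begin{equation}\label{scal}
s=\gamma^{1/n}t^a\|S(z^a)\|,\qquad t=\mu^{1/n}s^b\|S(w^b)\|.
\end{equation}
If $ab\ne1$, these equations determine $(s,t)$ uniquely. If $ab=1$, they are solvable for exactly one value of $\gamma\mu^a$, and they then determine only $s/t^a$.

Normalized solutions exist for all $p,q>0$. Indeed, set
\begin{equation}\label{Tp}
\cW=\Big\{w\in C(\overline\Omega)\text{ concave}:\ \frac d{\diam\Omega}\le w\le1\Big\},\qquad
T_p(w)=\frac{S(S(w^b)^a)}{\|S(S(w^b)^a)\|}.
\end{equation}
By the facts above, $T_p:\cW\to\cW$ is continuous with precompact image, so Schauder's theorem gives a fixed point. Hence Theorem \ref{uniq} reduces to the uniqueness of normalized solutions.

By affine invariance and John's lemma, we may assume in this section and the next that $B_1\subset\Omega\subset B_n$. In these two sections, $c$ and $C$ denote positive constants depending only on $n$. The barrier in the next lemma is a variant of those of Caffarelli \cite{C1} and Le \cite{L3}.

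\begin{lem}\label{bar}
For $0\le s\le1$, we have $S(d^s)\le Cd^{\min\{1,\,s+1/n\}}$.
\end{lem}
\begin{proof}
By monotonicity we may assume $s\le1-1/n$. Given a point of $\Omega$, choose coordinates in which it lies on the $x_n$-axis, its nearest boundary point is $0$, and $\Omega\subset\{0<x_n<2n,\ |x'|<2n\}$. Let $\beta=s+2/n<2$ and
\[
\phi=x_n^\beta|x'|^2-16n^2x_n\int_{x_n}^{4n}r^{\beta-2}\,dr .
\]
The integral is at least $x_n^{\beta-1}/4$, so $\phi\le0$ in $\overline\Omega$. Moreover, $D^2_{x'}\phi>0$ and
\[
\det D^2\phi=2^{n-1}\beta x_n^{ns}\big(16n^2-(\beta+1)|x'|^2\big)\ge x_n^{ns}\ge d^{ns}.
\]
Thus $\phi$ is convex and $S(d^s)\le-\phi$. Since $r^{\beta-2}\le x_n^{s+1/n-1}r^{1/n-1}$ for $r\ge x_n$, we have $-\phi(0,x_n)\le Cx_n^{s+1/n}$.
\end{proof}

\begin{lem}\label{layer}
Assume $a\ge b$ and $1\le ab\le2$. There is $\delta=\delta(n)\in(0,1/2)$ such that every normalized solution satisfies
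\[
cd\le w\le Cd\qquad\text{and}\qquad S\big(z^a\one_{\{d<\delta\}}\big)\le\tfrac12S(z^a).
\]
\end{lem}
\begin{proof}
Note that $a\ge1$ and $b\le\sqrt2$. By concavity, $z\ge1-r$ on some ball of radius $r=1/(1+a)$. Comparison with a paraboloid on this ball gives $\|S(z^a)\|\ge ca^{-2}$. Similarly $\|S(w^b)\|\ge c$. Therefore
\begin{equation}\label{wz}
S(z^a)\ge ca^{-2}d,\qquad w\le Ca^2S(z^a),\qquad z\le CS(w^b)\le Cd^{1/n}.
\end{equation}
Choose $\delta_0(n)$ so that $z\le1/2$ in $\{d<\delta_0\}$. We claim that
\begin{equation}\label{decay}
a^2z^a\le Cd\quad\text{in }\{d<\delta_0\}.
\end{equation}
If $a\ge2n$, this follows from $z^a\le2^{-a/2}z^n$ and \eqref{wz}. Let $a<2n$, and suppose that $z^a\le Cd^s$ in $\Omega$ for some $s\in[0,1]$. By \eqref{wz} and Lemma \ref{bar}, $w\le Cd^{s'}$ with $s'=\min\{1,s+1/n\}$. Hence $w^b\le w^{1/a}\le Cd^{s'/a}$. Using the lemma again, we get $z\le Cd^{s'/a}$, that is, $z^a\le Cd^{s'}$. Starting from $s=0$, we reach \eqref{decay} in $n$ steps.

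Since $S(d)\ge cd$, we have $w\le CS(d)$ in $\{d\ge\delta_0\}$. By \eqref{decay} and the comparison principle, the same bound holds in $\{d<\delta_0\}$. So $w\le Cd$ by Lemma \ref{bar}, while $w\ge cd$ by concavity. Finally, for $\delta\le\delta_0$,
\[
S\big(z^a\one_{\{d<\delta\}}\big)\le Ca^{-2}\delta^{1/n}S(d^{1-1/n})\le Ca^{-2}\delta^{1/n}d\le C\delta^{1/n}S(z^a).
\]
It remains to take $\delta$ small.
\end{proof}

\section{Proof of Theorem \ref{uniq}}\label{pf1}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $(w_1,z_1)$ and $(w_2,z_2)$ be normalized solutions. It suffices to show that $w_1/w_2$ is constant.

\smallskip\noindent{\it Step 1: the case $ab<1$.} We use a dilation, as in \cite{Tso} and \cite{L3}. By \eqref{scal}, after multiplication by constants we have $w_i=S(z_i^a)$ and $z_i=S(w_i^b)$. For $\lambda>1$, let $K$ and $K'$ be the maxima over $\overline\Omega$ of $w_1(x)/w_2(x/\lambda)$ and $z_1(x)/z_2(x/\lambda)$. The comparison principle gives $K\le\lambda^2(K')^a$ and $K'\le\lambda^2K^b$, so $K^{1-ab}\le\lambda^{2+2a}$. Letting $\lambda\to1$, we get $w_1\le w_2$. The reverse inequality follows by symmetry.

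\smallskip\noindent{\it Step 2: an interior gain when $1\le ab\le2$.} We may assume $a\ge b$. Let
\[
\Theta=\operatorname{osc}_\Omega\log(w_1/w_2),\qquad m=\sup_\Omega(w_1/w_2).
\]
By Lemma \ref{layer}, $\Theta\le C$ and $1\le m\le C$. Put $Z_1=S(w_1^b)$ and $Z=m^bS(w_2^b)$, so that $e^{-b\Theta}Z\le Z_1\le Z$. Exchanging the two solutions if necessary, we may assume that $Z_1(0)\le e^{-b\Theta/2}Z(0)$. Both $Z$ and $Z_1$ lie between $cd$ and $Cd^{1/n}$. Thus $h=Z-Z_1$ satisfies
\[
0\le h\le Cb\Theta,\qquad h(0)\ge cb\Theta,\qquad 0\le-A^{ij}h_{ij}=(mw_2)^q-w_1^q\le Cb\Theta,
\]
where $A=\int_0^1\cof D^2(-tZ-(1-t)Z_1)\,dt$.

Since $q\le2n$, the functions $w_i^q$ are Lipschitz and bounded below on each set $\{d\ge\delta'\}$, with constants depending only on $n$ and $\delta'$. Caffarelli's estimates, applied in superlevel sets of $Z$ and $Z_1$, give $cI\le A\le CI$ in $\{d\ge\delta/2\}$, where $\delta$ is as in Lemma \ref{layer}. The Krylov-Safonov H\"older estimate then gives $h\ge cb\Theta$ in a ball $B_c$. By the weak Harnack inequality along a chain of balls, $h\ge cb\Theta$ in the convex set $\{d\ge\delta\}$; see \cite[Chapter 9]{GT}. Hence $Z_1\le e^{-cb\Theta}Z$ in this set.

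\smallskip\noindent{\it Step 3: contraction.} Let $\theta=e^{-c\Theta}$. Since $ab\ge1$, Step 2 yields
\[
e^{-ab\Theta}Z^a\le Z_1^a\le\theta Z^a+(1-\theta)Z^a\one_{\{d<\delta\}}\quad\text{in }\Omega.
\]
As $Z$ is a multiple of $z_2$, subadditivity and Lemma \ref{layer} give
\[
e^{-ab\Theta}S(Z^a)\le S(Z_1^a)\le\frac{1+\theta}2S(Z^a).
\]
The functions $S(Z_1^a)$ and $S(Z^a)$ are multiples of $w_1$ and $w_2$. Using $\Theta\le C$, we conclude that
\[
\Theta\le ab\Theta+\log\frac{1+e^{-c\Theta}}2\le(ab-c_1)\Theta
\]
for some $c_1=c_1(n)\in(0,1)$. Thus $\Theta=0$ if $ab<1+c_1$, and we can take $\e(n)=c_1n^2$.
\end{proof}

\section{Proof of Theorem \ref{nonuniq}}\label{pf2}

Call $\Omega\subset\R\times\R^{n-1}$, or a function on it, \emph{symmetric} if it is invariant under $(x,y)\mapsto(x,-y)$. For $(x_0,0)\in\Omega$, let $\Gamma_{x_0}$ be the concave cone that equals $1$ at $(x_0,0)$ and $0$ on $\p\Omega$. Let $v_{x_0}$ be the convex solution of
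\[
\det D^2v_{x_0}=\Gamma_{x_0}^q\ \text{ in }\Omega,\qquad v_{x_0}=0\ \text{ on }\p\Omega .
\]

\begin{prop}\label{key}
For every sufficiently large $n$, there are a symmetric bounded open convex set $\Omega\subset\R^n$ and numbers $q\in(0,n)$, $h>0$ such that $[-h,1+h]\times\{0\}\subset\Omega$ and
\begin{equation}\label{push}
v_0(-h,0)<v_0(0,0),\qquad v_1(1+h,0)<v_1(1,0).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{nonuniq}, assuming Proposition \ref{key}]
If $\Omega'$ lies between $\Omega$ and a dilate of $\Omega$ about $(x_0,0)$, then by comparison the function $v_{x_0}$ of $\Omega'$ lies between those of the other two domains. So \eqref{push} persists under approximation, and we may assume that $\Omega$ is also smooth and uniformly convex.

Let $\cW_s$ consist of the symmetric elements of the set $\cW$ in \eqref{Tp}. For $w\in\cW_s$, the function $S(w^b)$ is symmetric and strictly concave, so it has a unique maximum point $(\fm(w),0)$. The map $\fm$ is continuous. By \eqref{push}, $\fm(\Gamma_0)<0$ and $\fm(\Gamma_1)>1$. We claim that
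\begin{equation}\label{cone}
\sup_{w\in\cW_s}\|T_p(w)-\Gamma_{\fm(w)}\|\to0\quad\text{as }p\to\infty .
\end{equation}
Let $p_i\to\infty$ and $w_i\in\cW_s$. Along a subsequence, $w_i$ converges locally uniformly to a positive concave function. Then $z_i=S(w_i^b)$ converges uniformly to a strictly concave function, with maximum point $(m,0)$, and $\fm(w_i)\to m$. The probability measures proportional to $z_i^{p_i}$ converge weakly to the Dirac mass at $(m,0)$. The solution of the Dirichlet problem for this mass is a multiple of $\Gamma_m$. Hence $T_{p_i}(w_i)\to\Gamma_m$ uniformly, which proves \eqref{cone}.

Fix $s>0$ such that $\fm(w)<0$ whenever $w\in\cW_s$ and $\|w-\Gamma_0\|\le2s$. Fix $s'>0$ such that $\|\Gamma_x-\Gamma_0\|\le s$ for $0\le x\le s'$. Let $\vartheta:\R\to[0,1]$ be continuous, with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[s',\infty)$. By Schauder's theorem there is $w\in\cW_s$ with
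\[
w=\big(1-\vartheta(\fm(w))\big)T_p(w)+\vartheta(\fm(w))\Gamma_0 .
\]
Take $p$ so large that the supremum in \eqref{cone} is at most $s$. If $\fm(w)\ge0$, then $\|w-\Gamma_0\|\le2s$, contrary to the choice of $s$. Therefore $\fm(w)<0$ and $w=T_p(w)$. The same argument with $\Gamma_1$ gives a fixed point with $\fm(w)>1$. We thus have two normalized solutions. Since $pq>n^2$ for large $p$, \eqref{scal} turns them into two solutions of \eqref{sys}.
\end{proof}

\section{Construction of the domains}\label{constr}

From now on $x_0\in\{0,1\}$. The restriction of $v_{x_0}$ to the $x$-axis will be approximated, up to normalization, by an explicit function $J_{x_0}$. We first define this function and then a domain that produces it.

\subsection{A one-dimensional model}
For $0\le j\le3$ and $0<t\le1$, let
\[
g_j(t)=\tau^{1/4}\exp\Big(30j-30\Big(1+\frac{j(j+1)}2\Big)\frac\tau t\Big),\qquad g_j(0)=0 .
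\]
Write $\mathbf g=(g_0,\dots,g_3)$ and $g=\max\{\sqrt t,g_0,\dots,g_3\}$. Fix $\tau>0$ so small that $g_j\le1/8$ and $g_0(\tau)>\sqrt{3\tau}$. Since
\begin{equation}\label{ratio}
g_j/g_{j-1}=e^{30(1-j\tau/t)},
\end{equation}
we have $g=g_j$ on $I_j=(j\tau,(j+1)\tau)$ for $j=1,2$, and $g=\max\{\sqrt t,g_0,g_3\}$ elsewhere. For $j=1,2$, choose $A_j$ so that
\[
\nu_j=\frac{A_j\one_{I_j}}{g(1-g)}
\]
is a probability density. Let $B>0$ and $0<\delta\le g(\tau)/8$ be constants to be chosen. Put $R_1(x)=1+\delta x/12$, $R_2(x)=1+\delta x$, and
\[
\omega_1(x,r)=\frac{A_1r^2}{2R_1(x)}+BR_1(x),\qquad \omega_2(x,r)=\frac{A_2r^2}{2R_2(x)},\qquad\omega_0=\omega_3=0 .
\]
These functions are convex and nonnegative for $|x|\le4/g(\tau)$, where $R_j\ge1/2$. For $|x|\le2$, set $X=x_0+(x-x_0)/g(t)$ and
\begin{gather*}
\alpha(t,x)=\sum_{j=1}^2\frac{\nu_j(t)}{R_j(X)},\qquad
\beta(t,x)=\one_{I_1}(t)\frac{Bg(t)R_1(X)}{1-g(t)},\\
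P(t,x)=1+\int_t^1\alpha(s,x)\,ds,\qquad J_{x_0}(x)=\int_0^1(\log P+\beta)\,dt .
\end{gather*}
Here $\alpha$ and $\beta$ are understood to vanish for $t\notin I_1\cup I_2$. On $I_1\cup I_2$ we have $|X|\le4/g(\tau)$, so $J_{x_0}$ is smooth.

\begin{lem}\label{model}
We can choose $\delta$ and $B$ so that $J_0'(0)>0>J_1'(1)$.
\end{lem}
\begin{proof}
Let $\pi_j(t)=\int_t^1\nu_j$ and $e_j(t)=\int_t^1\nu_j/g$. Differentiation gives
\[
J_{x_0}'(x_0)=\delta\Big(\frac B{12}\int_{I_1}\frac{dt}{1-g}-F(\delta x_0)\Big),
\]
where
\[
F(s)=\int_0^1\frac{\frac1{12}(1+\frac s{12})^{-2}e_1+(1+s)^{-2}e_2}{1+(1+\frac s{12})^{-1}\pi_1+(1+s)^{-1}\pi_2}\,dt>0 .
\]
It suffices to show that $F'(0)>0$. We then take $\delta$ so small that $F(\delta)>F(0)$, and choose $B$ so that the term containing it lies strictly between these two values.

Let $P_0=1+\pi_1+\pi_2\in[1,3]$. Since $\pi_2=1$ wherever $e_1\neq0$,
\begin{align*}
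F'(0)&=\int_0^1\Big[\frac{e_1}{12P_0}\Big(\frac{\pi_1/12+\pi_2}{P_0}-\frac16\Big)+\frac{e_2}{P_0}\Big(\frac{\pi_1/12+\pi_2}{P_0}-2\Big)\Big]dt\\
&\ge\frac1{216}\int_0^1e_1\,dt-2\int_0^1e_2\,dt .
\end{align*}
We have $\int_0^1e_j=\int_{I_j}t\nu_j/g$. As $\nu_1$ decreases on $I_1$, at least half of its mass lies in $(\tau,3\tau/2)$. Hence
\[
F'(0)\ge\frac\tau{432\,g(3\tau/2)}-\frac{6\tau}{g(2\tau)}>0,
\]
because $g(2\tau)/g(3\tau/2)=e^{10}>2592$.
\end{proof}

The gain in this lemma comes from the rapid growth of $g$ on $I_1$. We now fix $\delta$ and $B$. The remaining parameters are $\Lambda$ (large), $\e$ (small) and $n$ (large), chosen in this order. We write $c_0,C_0$ for positive constants independent of all three, and $c,C$ for positive constants independent of $n$. The constants in $O(\cdot)$ are also independent of $n$.

\subsection{A convex body in $\R^7$}
Take $\Lambda$ so large that $\omega_j\le\Lambda/4$ for $|x|,|r|\le2$. With $\mathbf G=(G_0,\dots,G_3)$, define the convex set
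\[
D=\big\{(x,r,\mathbf G,\sigma):\ |x|<2,\ |r|<2,\ |\sigma|<1,\ |G_j|+\Lambda^{-1}\omega_j(x,r)<1\text{ for all }j\big\}.
\]
Let $\fg$ be its gauge with respect to the point $(x_0,0,0,0)$. This is the convex cone function that vanishes at that point and equals $1$ on $\p D$. It is $C_0$-Lipschitz, it is nondecreasing in each of $r,G_j,\sigma\ge0$, and $\fg=\max\{|\sigma|,\fg|_{\sigma=0}\}$. Moreover,
\begin{equation}\label{inside}
\fg|_{\sigma=0}\le1-c_0\quad\text{if }|x|,|r|\le3/2\text{ and all }|G_j|\le1/2 .
\end{equation}
For $0\le t<1$, set
\[
\cC(t,x,r)=-\Lambda\log\big(1-\fg(x,r,\mathbf g(t),\sqrt t)\big),\qquad \ell(t)=-\Lambda\log(1-g(t)),\qquad h=\Lambda^{-2/3}.
\]

\begin{lem}\label{cost}
There is $C_*$ independent of $\Lambda$ such that, for large $\Lambda$:
\begin{itemize}
\item[(i)] $\cC\ge\ell+\frac12\alpha r^2+\beta-C_*/\Lambda$ whenever $|x|<2$ and $0\le r<2$;
\item[(ii)] if $|x-x_0|\le h$ and $r=r(t)$ is continuous with $0\le r(t)\le\sqrt{2t}$, then
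\[
\int_0^1\cC\,dt\le\int_0^1\big(\ell+\tfrac12\alpha r^2+\beta\big)dt+C_*/\Lambda .
\]
\end{itemize}
\end{lem}
\begin{proof}
Abbreviate $\fg=\fg(x,r,\mathbf g(t),\sqrt t)$ and let $\Pi_j(s)=s\,\omega_j(x_0+(x-x_0)/s,\,r/s)$. Then $\fg$ is the least $s$ such that
\begin{equation}\label{adm}
\Big|x_0+\frac{x-x_0}s\Big|\le2,\qquad r\le2s,\qquad\sqrt t\le s,\qquad g_j(t)+\frac{\Pi_j(s)}\Lambda\le s\ \text{ for all }j .
\end{equation}
On $[g(\tau),1]$, each $\Pi_j$ is bounded and Lipschitz with constant $C_0$. For $t\in I_j$ we have $\Pi_j(g)/(1-g)=\frac12\alpha r^2+\beta$.

(i) By \eqref{adm}, $\fg\ge g$, which suffices for $t\notin I_1\cup I_2$. For $t\in I_j$,
\[
\Lambda(\fg-g)\ge\Pi_j(\fg)\ge\Pi_j(g)-C_0(\fg-g),
\]
so $\Lambda(\fg-g)\ge\Pi_j(g)-C_0/\Lambda$. Now use the convexity of $s\mapsto-\log(1-s)$.

(ii) If $s\ge\max\{h,g\}$, then the first three conditions in \eqref{adm} hold and $\Pi_j(s)\le C_0s$. Thus
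\[
\fg\le\max\{h,\,g,\,(1+C_0/\Lambda)g_1,\,(1+C_0/\Lambda)g_2\}.
\]
The times $t\le h^2$ therefore contribute at most $C_0\Lambda h^3=C_0/\Lambda$ to $\int(\cC-\ell)$. The times within $C_1/\Lambda$ of $\{\tau,2\tau,3\tau\}$ contribute at most $C_0C_1/\Lambda$. If $C_1$ is a large fixed constant, then \eqref{ratio} shows that at all other times, $(1+C_0/\Lambda)g_i\le g$ for each $i\in\{1,2\}$ with $t\notin I_i$. At such times, $\fg=g$ if $t\notin I_1\cup I_2$. If $t\in I_j$, then $s=g+\Pi_j(g)/\Lambda+C_0/\Lambda^2$ satisfies \eqref{adm}, and so $\cC\le\ell+\frac12\alpha r^2+\beta+C_0/\Lambda$.
\end{proof}

\subsection{A diffusion with prescribed moments}
We next realize the functions $g_j$, approximately, as norms of a single martingale. Below, $W$ denotes a standard Brownian motion.

\begin{lem}\label{clock}
For every $\e>0$ there are numbers $m_j\ge2$, $\kappa_j>0$ $(0\le j\le3)$ and a smooth function $\varphi(t,\xi)$ on $[0,1]\times\R$, even in $\xi$, with the following properties.
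\begin{itemize}
\item[(i)] $\varphi_t+\log\varphi_{\xi\xi}=0$ and $\varphi(1,0)=0$. The function $\log\varphi_{\xi\xi}$ and all its derivatives are bounded.
\item[(ii)] Let $d\Xi_t=\sqrt{2/\varphi_{\xi\xi}(t,\Xi_t)}\,dW_t$ with $\Xi_0=0$, and let $\bar G_j(t)=\kappa_j(\E|\Xi_t|^{m_j})^{1/m_j}$. Then $|\bar G_j-g_j|\le\e$ on $[0,1]$.
\end{itemize}
\end{lem}
\begin{proof}
Write $g_j(t)=b_je^{-\lambda_j/t}$ with $b_j\le1$. For small $\e'>0$, take a smooth odd function $\chi$ with $\chi'>0$ and $\chi'$ constant outside a compact set, such that
\[
\chi(1-\e')\le\e',\qquad\chi(1)=1,\qquad\chi(y)\le1+\e'y\ \text{ for }y\ge0 .
\]
The continuous function $\mu_j(t)=\sup_y\chi(y)e^{-\lambda_jy^2/t}$, with $\mu_j(0)=0$, satisfies
\[
e^{-\lambda_j/t}\le\mu_j(t)\le e^{-\lambda_j(1-\e')^2/t}+C_0\e' .
\]
Fix $\e'$ so that $|\mu_j-e^{-\lambda_j/t}|\le\e/2$ on $[0,1]$.

Let $\psi=\chi^{-1}$. By standard parabolic theory \cite[Chapter V]{LSU}, the problem
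\[
U_s=e^{-U}U_{\xi\xi},\qquad U(0,\cdot)=2\log\psi'
\]
has a solution on some strip $[0,s_0]\times\R$ that is even in $\xi$ and bounded with all its derivatives. Let $f_0$ be even with $f_0(0)=0$ and $f_0''=(\psi')^2$. Then $V=f_0+\int_0^sU$ satisfies $V_{\xi\xi}=e^U$ and $V_s=U$. So, for $0<T\le s_0$, the function
\[
\varphi(t,\xi)=T^{-1}V\big(T(1-t),\sqrt T\xi\big)
\]
satisfies (i). Take $m_j=1/(4\lambda_jT)$ and $\kappa_j=b_j\sqrt T$.

We let $T\to0$; the constants in the rest of this proof do not depend on $T$. By It\^o's formula, $Z_t=\sqrt T\,\Xi_t$ satisfies
\[
d\psi(Z_t)=\sqrt{2T}\,(1+O(T))\,dW_t+O(T)\,dt .
\]
Thus $\psi(Z_t)-\sqrt{2T}W_t$ is the sum of a term $O(T)$ and a martingale with quadratic variation $O(T^3)$. Its $L^{m_j}$ norm is $O(T+\sqrt{m_jT^3})=O(T)$. As $\chi$ is Lipschitz, for $t>0$ we get
\begin{align*}
\|Z_t\|_{L^{m_j}}&=\|\chi(\sqrt{2T}W_t)\|_{L^{m_j}}+O(T)\\
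&=\Big(\frac1{\sqrt{4\pi Tt}}\int_\R\big|\chi(y)e^{-\lambda_jy^2/t}\big|^{m_j}dy\Big)^{1/m_j}+O(T)\longrightarrow\mu_j(t).
\end{align*}
The left side is nondecreasing in $t$ and $\mu_j$ is continuous, so the convergence is uniform on $[0,1]$. This gives (ii) for small $T$.
\end{proof}

\subsection{The domains}
For large $n$, let $k=\lfloor(n/2)^{1/8}\rfloor$ and
\[
M=k^5,\qquad N=k^6,\qquad L=n-1-M-N\in[k^8,3k^8],\qquad q=\Lambda M<n .
\]
Write the points of $\R^n$ as $Y=(x,\zeta,\xi,\eta)\in\R\times\R^M\times\R^N\times\R^L$. With $f=\varphi(1,\cdot)$, define
\[
r=\frac{|\zeta|}{\sqrt M},\qquad G_j(\xi)=\kappa_j\Big(\frac1N\sum_{i=1}^N|\xi_i|^{m_j}\Big)^{1/m_j},\qquad
\rho=\frac{|\zeta|^2}2+\sum_{i=1}^Nf(\xi_i)+\frac{|\eta|^2}2-L .
\]
Let $\sigma(\zeta,\xi,\eta)$ be the norm whose open unit ball is $\{\rho<0\}\subset\R^{n-1}$, and set
\[
\Omega=\{Y:\ (x,r,\mathbf G(\xi),\sigma)\in D\}.
\]
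This set is bounded, open, convex and symmetric, and
\begin{equation}\label{gauge}
\Gamma_{x_0}=1-\fg(x,r,\mathbf G(\xi),\sigma).
\end{equation}
Since $m_j\ge2$ and $0\le f(s)\le Cs^2$, we have in $\Omega$
\begin{equation}\label{sig}
|\zeta|^2\le4M,\qquad|\xi|^2\le CN,\qquad\frac{|\eta|^2}{2L}\le\sigma^2\le\frac{|\eta|^2}{2L}+Ck^{-2}.
\end{equation}

\section{Proof of Proposition \ref{key}}\label{pfkey}

\begin{proof}[Proof of Proposition \ref{key}]
Let $V_n=-L+N\varphi(0,0)+M\int_0^1\ell\,dt$. We will show that if $\Lambda$ is large, $\e$ is small depending on $\Lambda$, and $n$ is large depending on both, then
\begin{align}
v_{x_0}(x_0,0)&\ge V_n+M\big(J_{x_0}(x_0)-C_0/\Lambda\big),\label{lower}\\
v_{x_0}(x,0)&\le V_n+M\big(J_{x_0}(x)+C_0/\Lambda\big)\quad\text{for }x=x_0\pm h.\label{upper}
\end{align}
Since $1/\Lambda=h^{3/2}$, these estimates and Lemma \ref{model} give \eqref{push} for large $\Lambda$. We write $\Gamma=\Gamma_{x_0}$ and $v=v_{x_0}$, so that
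\[
\log\det D^2v=M\Lambda\log\Gamma .
\]

\smallskip\noindent{\it Step 1: a pointwise bound for $\Gamma$.} Choose a cutoff $\vartheta\in C_c^\infty(I_1\cup I_2)$ with $0\le\vartheta\le1$, and $\tilde\ell\in C^\infty([0,1])$ with $\tilde\ell\le\ell$. Put $\tilde\alpha=\vartheta\alpha$, $\tilde\beta=\vartheta\beta$, and
\[
\tilde P=1+\int_t^1\tilde\alpha\,ds,\qquad Q=\int_t^1\Big(\log\tilde P+\tilde\beta+\tilde\ell-\frac{3C_*}\Lambda\Big)ds .
\]
We make these choices, independently of $\e$ and $n$, so that
\begin{equation}\label{Q}
Q(0,x_0)\ge J_{x_0}(x_0)+\int_0^1\ell\,dt-C_0/\Lambda .
\end{equation}
The function $\tilde\cC=\tilde\ell+\frac12\tilde\alpha r^2+\tilde\beta$ is bounded for $|x|,r\le2$. By Lemma \ref{cost}(i), $\cC\ge\tilde\cC-C_*/\Lambda$.

Let $Y\in\Omega$ and $t=|\eta|^2/(2L)$. If $G_j(\xi)\ge g_j(t)-3\e$ for all $j$, then \eqref{gauge} and \eqref{sig} give $\Gamma\le e^{-\cC/\Lambda}+C_0\e$. For $\e$ small, it follows that $-\Lambda\log\Gamma\ge\tilde\cC-2C_*/\Lambda$ at such points. We fix such an $\e\le\Lambda^{-2}$.

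Choose $H_j\in C_c^\infty(\R)$ with $0\le H_j(s)\le|s|^{m_j}$ such that $\bar H_j(t)=\E H_j(\Xi_t)$ satisfies $\kappa_j\bar H_j^{1/m_j}\ge g_j-2\e$ on $[0,1]$. Let
\[
\Delta(t,\xi)=\sum_{j=0}^3\Big(\frac1N\sum_{i=1}^NH_j(\xi_i)-\bar H_j(t)\Big)^2 .
\]
If $\Delta$ is smaller than a constant independent of $n$, then $G_j(\xi)\ge g_j(t)-3\e$ for all $j$. Otherwise we use $-\log\Gamma\ge0$ and the boundedness of $\tilde\cC$. Thus there is $K>0$, independent of $n$, such that
\begin{equation}\label{pt}
-\Lambda\log\Gamma\ge\tilde\cC-2C_*/\Lambda-K\Delta\quad\text{in }\Omega .
\end{equation}

\smallskip\noindent{\it Step 2: a corrector.} For $0\le t\le s\le1$, let $H_j^s(t,\cdot)$ solve the backward equation
\[
\p_tH_j^s+\frac{\p_{\xi\xi}H_j^s}{\varphi_{\xi\xi}}=0,\qquad H_j^s(s,\cdot)=H_j .
\]
Its derivatives in $(t,\xi)$ are bounded uniformly in $s$, and $H_j^s(0,0)=\bar H_j(s)$. Also $\bar H_j\in C^1$ by It\^o's formula. Define
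\[
\Psi(t,\xi)=\sum_{j=0}^3\int_t^1\Big(\frac1N\sum_{i=1}^NH_j^s(t,\xi_i)-\bar H_j(s)\Big)^2ds .
\]
Then $\Psi(0,0)=0$ and $\Psi(1,\cdot)=0$. Direct differentiation gives
\begin{equation}\label{Psi}
\begin{gathered}
|\Psi_t|+|\Psi_{tt}|\le C,\qquad|D_\xi\Psi_t|\le CN^{-1/2},\qquad\|D_\xi^2\Psi\|_{\rm op}\le C/N,\\
\Psi_t+\sum_{i=1}^N\frac{\Psi_{\xi_i\xi_i}}{\varphi_{\xi\xi}(t,\xi_i)}=-\Delta+O(1/N).
\end{gathered}
\end{equation}

\smallskip\noindent{\it Step 3: proof of \eqref{lower}.} For $y=(x,\zeta,\xi)$, define $\Phi(t,y)=\Phi^1+\Phi^2$ by
\[
\Phi^1=\tfrac12k^4x^2+\tfrac12\tilde P(t,x)|\zeta|^2+MQ(t,x),\qquad
\Phi^2=\sum_{i=1}^N\varphi(t,\xi_i)-KM\Psi(t,\xi).
\]
For fixed $t$, the function $\tilde\alpha$ is zero or the reciprocal of a positive affine function of $x$, and $\tilde\beta$ is affine in $x$. Hence $(\tilde P-1)|\zeta|^2$ is convex in $(x,\zeta)$. Since sums of log-convex functions are log-convex, $\log\tilde P$ and $Q$ are convex in $x$. It follows that $D^2_{x,\zeta}\Phi^1\ge\diag(k^4,I_M)$. Taking the Schur complement of the block $\tilde PI_M$, we get $\det D^2_{x,\zeta}\Phi^1\ge\tilde P^M$. Therefore
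\[
\Phi^1_t+\log\det D^2_{x,\zeta}\Phi^1\ge-M(\tilde\cC-3C_*/\Lambda).
\]
By \eqref{Psi}, $D^2_\xi\Phi^2$ differs from $\diag(\varphi_{\xi\xi}(t,\xi_i))$ by a matrix of norm $O(M/N)$. Expanding $\log\det$ and using Lemma \ref{clock}(i), we find
\[
\Phi^2_t+\log\det D^2_\xi\Phi^2=KM\Delta+O(M^2/N).
\]
Adding these relations and using \eqref{pt}, we obtain at each point of $\Omega$, with $t=|\eta|^2/(2L)$,
\begin{equation}\label{par}
\Phi_t+\log\det D^2_y\Phi\ge M\Lambda\log\Gamma+MC_*/\Lambda-Ck^4 .
\end{equation}

Now set
\[
\underline v(Y)=\tfrac12|\eta|^2-L+\Phi\big(|\eta|^2/(2L),y\big).
\]
Its Hessian is the block matrix $\diag\big(D_y^2\Phi,(1+\Phi_t/L)I_L\big)$ plus
\[
\Phi_{tt}\,e\otimes e+e\otimes D_y\Phi_t+D_y\Phi_t\otimes e,\qquad e=\eta/L,\quad|e|\le Ck^{-4}.
\]
In $\Omega$ we have $|\Phi_t|+|\Phi_{tt}|\le CN$. If we use $k^2x$ in place of $x$ as a coordinate, then also $D^2_y\Phi\ge cI$ and $|D_y\Phi_t|\le Ck^3$. So the added matrix has rank at most two and norm $O(1/k)$. Consequently $\underline v$ is convex for large $n$, and
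\[
\log\det D^2\underline v=\Phi_t+\log\det D_y^2\Phi+O(N^2/L).
\]
Since $N^2/L\le k^4=o(M)$, \eqref{par} gives $\det D^2\underline v\ge\Gamma^q$ for large $n$.

For the boundary values, \eqref{sig} gives $L(1-t)\le|\rho|+CN$ in $\Omega$. As $\rho<0$ there,
\[
\underline v\le\rho+\tfrac12k^4x^2+CN(1-t)\le\rho+Ck^{-2}|\rho|+Ck^4\le Ck^4 .
\]
The comparison principle yields $v\ge\underline v-Ck^4$. At $(x_0,0)$ we have $\underline v\ge-L+N\varphi(0,0)+MQ(0,x_0)$, so \eqref{lower} follows from \eqref{Q}.

\smallskip\noindent{\it Step 4: a martingale in $\Omega$.} Fix $x=x_0\pm h$. Let $Y_t=(x_t,\zeta_t,\xi_t,\eta_t)$ solve $dY_t=\sqrt{2A_t}\,dW_t$ with $Y_0=(x,0)$, where $W$ is now $n$-dimensional and
\[
A_t=\diag\Big(k^{-4},\ \frac{I_M}{P(t,x)},\ \Big(\frac1{\varphi_{\xi\xi}(t,\xi_{t,i})}\Big)_{i\le N},\ I_L\Big).
\]
Here and below, $P$ and $\alpha$ are evaluated at the fixed point $x$. The coordinates of $Y_t$ are independent, and each $\xi_{t,i}$ is a copy of $\Xi_t$. Put $r_t=|\zeta_t|/\sqrt M$ and
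\[
\bar r(t)^2=\E r_t^2=2\int_0^t\frac{ds}{P(s,x)}\le2t .
\]
The function $\E\rho(Y_t)=L(t-1)+N\E f(\Xi_t)+M\bar r(t)^2/2$ increases from $-L$ to a positive value on $[0,1]$. Choose $t_*<1$ with $\E\rho(Y_{t_*})=-k^{9/2}$. Then $1-t_*=O(k^{-2})$. Let $\theta$ be the minimum of $t_*$ and the exit time of $Y_t$ from
\[
\Omega'=\{|x|\le3/2,\ r\le3/2,\ \rho\le-1,\ G_j\le1/2\text{ for all }j\}\Subset\Omega .
\]

The processes $x_t^2$, $r_t^2$, $G_j(\xi_t)^{m_j}$ and $\rho(Y_t)$ are submartingales. At time $t_*$, their means are at most $2$, $2$, $4^{-m_j}$ and $-k^{9/2}$, respectively. By the moment inequality for sums of independent variables, they deviate from their means in each $L^m$ by $O(k^{-2})$, $O(k^{-5/2})$, $O(k^{-3})$ and $O(k^4)$, respectively. Doob's inequality gives
\begin{equation}\label{exit}
\mathbb P(\theta<t_*)=O(k^{-m})\quad\text{for every }m .
\end{equation}

Next we bound $\Gamma$ from below. On $\{\rho\le0\}$, the derivative of $\rho$ under dilations is at most $CL$. So $1-\sigma\ge c/L$ in $\Omega'$, and \eqref{inside} gives
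\begin{equation}\label{Glow}
\Gamma\ge\min\{c_0,1-\sigma\}\ge ck^{-8}\quad\text{in }\Omega'.
\end{equation}
For fixed $t<1$, the law of large numbers shows that, as $n\to\infty$,
\[
\big(x_t,r_t,\mathbf G(\xi_t),\sigma(Y_t)\big)\to\big(x,\bar r(t),\bar{\mathbf G}(t),\sqrt t\big)\quad\text{in probability}.
\]
For $t\le1-1/k$, Chebyshev's inequality gives $|\eta_t|^2/(2L)\le t+(1-t)/4$ outside an event of probability $O(k^{-6})$. By \eqref{sig} and \eqref{Glow}, it follows that $\one_{\{t<\theta\}}|\log\Gamma(Y_t)|\le C+|\log(1-t)|$ outside a set of $dt\times d\mathbb P$ measure $O(1/k)$. On that set the left side is $O(\log k)$. Hence, by dominated convergence,
\begin{equation}\label{lim}
\begin{aligned}
\limsup_{n\to\infty}\E\int_0^\theta-\Lambda\log\Gamma(Y_t)\,dt&\le\int_0^1-\Lambda\log\big(1-\fg(x,\bar r,\bar{\mathbf G},\sqrt t)\big)\,dt\\
&\le\int_0^1\cC(t,x,\bar r(t))\,dt+C_0\Lambda\e .
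\end{aligned}
\end{equation}
The last inequality uses Lemma \ref{clock}(ii) and \eqref{inside}.

\smallskip\noindent{\it Step 5: proof of \eqref{upper}.} For positive definite matrices $A$ and $H$, we have $\tr(AH)\ge n+\log\det A+\log\det H$. Since $v\in C^2(\Omega)$ and $v\le0$, It\^o's formula gives
\begin{equation}\label{ito}
v(x,0)\le-\E\int_0^\theta\tr\big(A_tD^2v(Y_t)\big)dt\le-\E\int_0^\theta\big(n+\log\det A_t+M\Lambda\log\Gamma(Y_t)\big)dt .
\end{equation}
As $|n+\log\det A_t|\le Cn$, \eqref{exit} lets us replace $\theta$ by $t_*$ in the integral of this term, with an error $o(1)$.

By It\^o's formula, Lemma \ref{clock}(i), and $1-t_*=O(k^{-2})$,
\[
\E\int_0^{t_*}\big(1-\log\varphi_{\xi\xi}(t,\Xi_t)\big)dt=\E\varphi(t_*,\Xi_{t_*})-\varphi(0,0)=\E f(\Xi_{t_*})-\varphi(0,0)+O(k^{-2}).
\]
Also $(P\bar r^2/2)'=1-\alpha\bar r^2/2$, while $P=1$ and $\alpha=0$ on $[t_*,1]$. Therefore
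\[
\int_0^{t_*}(1-\log P)\,dt=\frac{\bar r(t_*)^2}2+\int_0^1\Big(\frac{\alpha\bar r^2}2-\log P\Big)dt .
\]
Summing over all coordinates, we obtain
\[
\E\int_0^{t_*}(n+\log\det A_t)\,dt=L+\E\rho(Y_{t_*})-N\varphi(0,0)+M\int_0^1\Big(\frac{\alpha\bar r^2}2-\log P\Big)dt+O(k^4).
\]
Since $\E\rho(Y_{t_*})=-k^{9/2}=o(M)$, \eqref{ito} and \eqref{lim} yield
\[
v(x,0)\le-L+N\varphi(0,0)+M\int_0^1\Big(\log P-\frac{\alpha\bar r^2}2+\cC(t,x,\bar r)\Big)dt+C_0\Lambda\e M+o(M).
\]
Lemma \ref{cost}(ii) and $\e\le\Lambda^{-2}$ now give \eqref{upper}. This proves the proposition, and with it Theorem \ref{nonuniq}.
\end{proof}

\end{document}
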